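# Reconstructing a left restriction monoid from its total elements alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokes proved that a left restriction monoid with enough large idempotents can be rebuilt from its monoid $M$ of total elements and a distinguished set $E$ of idempotents. We extend his completion theorem to a strictly larger class. We then show that, under gluing and complementation hypotheses, the large idempotents need only generate the projections, and the set $E$ can be dispensed with: the abstract monoid $M$ determines everything. In particular, every Boolean left restriction monoid without a fixed point is determined by its total elements. We also answer Stokes's question on left total relations.

## 1. Introduction

Maps are composed from left to right. A *left restriction monoid* is a monoid $S$ with a unary operation $D$ satisfying
$$D(s)s=s,\quad D(s)D(t)=D(t)D(s),\quad D(D(s)t)=D(s)D(t),\quad sD(t)=D(st)s.$$
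These laws imply $D(st)=D(sD(t))$. Homomorphisms preserve $1$ and $D$. The basic example is the monoid $PT_X$ of partial maps of a set $X$.

Write $P=D(S)$ for the semilattice of *projections*, and $M=S_1=\{s:D(s)=1\}$ for the *total monoid*. Call $S$ *factorizable* if $S=PM$.

A projection $e$ is a *retract* if some $u\in M$ satisfies $eu=e$ and $ue=u$. Such a $u$ is idempotent, and we call it a *retraction* of $e$. In Stokes's terminology, $S$ has *enough large idempotents* if every non-zero projection is a retract.

### Previous results

Stokes [1, Theorems 4.4 and 4.5] proved that if $S$ has enough large idempotents, then $S\cong Rest(E,M)$, or $S\cong Rest_0(E,M^0)$ if $S$ has a zero. Here $E$ contains one retraction of each non-zero projection, and $Rest(E,M)$ consists of the pairs $(u,a)\in E\times M$ with $ua=a$. The set $E$ is part of the input. He can omit it when every idempotent of $M$ is a retraction [1, Corollary 4.7]. That condition fails for one of his three main examples, the monoid $Rel_X$ of binary relations under demonic composition.

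Later structure theorems need no retracts, but require more input. Garner [3] describes Boolean left restriction monoids by *matched pairs*, and Lawson [2, §2] extends this to all factorizable left restriction monoids. A matched pair consists of $M$, the semilattice $P$, an action of $M$ on $P$, and a $P$-indexed family of right congruences on $M$. Related decompositions appear in [4].

### New results

Let $\Delta$ and $\nabla$ be the equality and universal relations on $M$. For $s\in S$, define the right congruence
$$\theta_s=\{(a,b)\in M\times M: sa=sb\}.$$
For $s\in M$ this depends only on the monoid $M$. For a relation $\rho$ on $M$, put $x\rho=\{(xa,xb):(a,b)\in\rho\}$.

Let $M$ be any monoid, and let $\Theta$ be a set of right congruences on $M$ with $\Delta\in\Theta$. Call $\Theta$ *inductive* if for all $\rho,\sigma\in\Theta$ and $a\in M$ there is $\rho*_a\sigma\in\Theta$ such that
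$$x(\rho*_a\sigma)\subseteq\tau\iff x\rho\cup xa\sigma\subseteq\tau\qquad(x\in M,\ \tau\in\Theta).\tag{1}$$
Taking $x=1$ shows that $\rho*_a\sigma$ is the least member of $\Theta$ containing $\rho\cup a\sigma$. Let $[\rho,a]$ denote the pair consisting of $\rho\in\Theta$ and the $\rho$-class of $a$. Let $Rest(\Theta,M)$ be the set of these pairs, with
$$[\rho,a][\sigma,b]=[\rho*_a\sigma,ab],\qquad D[\rho,a]=[\rho,1].$$

**Theorem A.** *For inductive $\Theta$, $Rest(\Theta,M)$ is a left restriction monoid with total monoid $M$. A left restriction monoid $S$ has this form, up to isomorphism, if and only if it is factorizable and satisfies*

**(K)** *if $e\in P$, $s\in S$ and $\theta_e\subseteq\theta_s$, then $se=s$.*

*In that case $S\cong Rest(\{\theta_e:e\in P\},S_1)$.*

Up to adjoining a zero, this strictly extends Stokes's two theorems (see Section 3). The multiplication is that of the matched-pair construction. The point of (K) is that it makes the semilattice and the action redundant.

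Our main theorem eliminates $\Theta$ as well. Consider three conditions on $S$.

- **(G)** *Gluing.* If $D(s)t=D(t)s$, there is $a\in M$ with $s=D(s)a$ and $t=D(t)a$.
- **(C)** *Complements.* For each $e\in P$ there is $f\in P$ such that $a\mapsto(ea,fa)$ is a bijection $M\to eM\times fM$.
- **(R)** *Retracts generate.* Every projection is a finite product of retracts.

Two right congruences $\alpha,\beta$ form a *factor pair* if $\alpha\cap\beta=\Delta$ and $\alpha\circ\beta=\nabla$. Thus (C) says that $\theta_e,\theta_f$ form a factor pair. As in [1], put $Eq(a,b)=\{x\in M:xa=xb\}$.

**Definition.** An idempotent $u$ of a monoid $M$ is *splitting* if there is a right congruence $\beta$ such that

1. $\theta_u,\beta$ form a factor pair, and
2. $\beta\circ\theta_v=\theta_v\circ\beta$ for every idempotent $v$ such that $Mv=Eq(p,pu)$ for some $p\in M$.

Let $\Theta(M)$ be the set of right congruences generated by finitely many pairs $(1,u)$ with $u$ splitting. It depends only on the abstract monoid $M$.

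**Theorem B (main theorem).** *Let $S$ satisfy (G), (C) and (R), and let $M=S_1$.*

1. *The retractions in $S$ are exactly the splitting idempotents of $M$.*
2. *$S\cong Rest(\Theta(M),M)$.*
3. *If $S'$ also satisfies (G), (C) and (R), then every monoid isomorphism $S_1\to S'_1$ extends uniquely to an isomorphism $S\to S'$.*

*A monoid $M$ occurs in this way if and only if $\Theta(M)$ is inductive, its members permute, and each belongs to a factor pair within $\Theta(M)$. Statement 3 fails if any one of (G), (C), (R) is omitted.*

The theorem applies to $PT_X$ and $Rel_X$ for $|X|\ge2$, and to the partial linear maps of a vector space. Its hypotheses are preserved by finite direct products. No such theorem can cover all of Stokes's monoids, since $T_2$, $T_2^0$ and $PT_2$ have the same total monoid, the full transformation monoid $T_2$.

In the Boolean case the hypotheses reduce to one condition. Here $M$ acts on the Stone space $\Omega$ of $P$ (see Section 5).

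**Theorem C.** *For a Boolean left restriction monoid $S$, the following are equivalent.*

1. *No point of $\Omega$ is fixed by all of $M$.*
2. *$S$ satisfies (G), (C) and (R).*
3. *Every zero-preserving homomorphism from $S$ to a Boolean left restriction monoid that is bijective on total elements is an isomorphism.*

*Consequently, two such monoids are isomorphic if and only if their total monoids are.*

For Boolean monoids, Stokes's hypothesis forces every orbit in $\Omega$ to be dense. We need only that no orbit is a single point, and we then recover the whole matched pair of [2, 3] from $M$.

Finally, Stokes asks in [1, Example 7.8] whether the set $E$ that he uses to build $Rel_X$ is the largest possible for arbitrary $X$.

**Theorem D.** *It is the largest possible if and only if $|X|\neq2$.*

## 2. Preliminaries

For $a\in M$ and $e\in P$, put
$$a\cdot e=D(ae),\qquad I_e=\{x\in M:xe=x\}.$$
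Then $ae=(a\cdot e)a$. Since $se=D(se)s$, we have $se=s$ if and only if $D(se)=D(s)$. For $s\in S$, $a\in M$ and $e,f\in P$,
$$sef=s\iff se=s=sf,\qquad\qquad s(a\cdot e)=s\iff sae=sa.\tag{2}$$
The first equivalence holds because $P$ is a semilattice. Both sides of the second say that $D(sae)=D(s)$. In particular,
$$I_{ef}=I_e\cap I_f,\qquad I_{a\cdot e}=\{x\in M:xa\in I_e\},\qquad f\le a\cdot e\iff fae=fa.\tag{3}$$
Clearly $se=s$ implies $\theta_e\subseteq\theta_s$.

If $u\in M$ is idempotent, then $\theta_u$ is the right congruence generated by $(1,u)$. Indeed, it contains this pair, and $ua=ub$ gives a chain $a\sim ua=ub\sim b$. Idempotents $u,v$ with $Mu=Mv$ have $\theta_u=\theta_v$.

If $u$ is a retraction of $e$, the equations $eu=e$ and $ue=u$ give
$$se=s\iff su=s,\qquad \theta_e=\theta_u,\qquad I_e=Mu.\tag{4}$$
Hence $u$ is a retraction of at most one projection.

**Lemma 1.** *If $e$ is a product of retracts and $\theta_e\subseteq\theta_s$, then $se=s$. Thus (R) implies (K). Under (K), the map $e\mapsto\theta_e$ is injective on $P$.*

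*Proof.* Let $e=e_1\cdots e_n$, where $e_i$ has a retraction $u_i$. Then $(1,u_i)\in\theta_{e_i}\subseteq\theta_e\subseteq\theta_s$, so $su_i=s$. By (4), $se_i=s$ for each $i$, so $se=s$. Under (K), $\theta_e=\theta_f$ gives $f=fe=ef=e$. ∎

## 3. Proof of Theorem A

**The construction.** Let $\Theta$ be inductive, and let $C$ be the set of pairs $[\rho,a]$. For $[\sigma,b]\in C$, define a partial map of $C$ by
$$\pi_{[\sigma,b]}:[\tau,x]\longmapsto[\tau,xb],\qquad\text{defined when }x\sigma\subseteq\tau.$$
Since $\tau$ is a right congruence, neither the condition nor the value depends on the representative $x$. The condition makes the value independent of the representative $b$.

The pair $[\tau,1]$ lies in the domain exactly when $\sigma\subseteq\tau$, and $[\sigma,1]$ is sent to $[\sigma,b]$. So $\pi$ is injective. By (1),
$$\pi_{[\rho,a]}\pi_{[\sigma,b]}=\pi_{[\rho*_a\sigma,ab]}.$$
Also $D(\pi_{[\rho,a]})=\pi_{[\rho,1]}$, and $\pi_{[\Delta,1]}$ is the identity. Thus the operations of $Rest(\Theta,M)$ are well defined, and $\pi$ identifies it with a left restriction submonoid of $PT_C$.

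Its total elements are the $[\Delta,a]$, and $[\rho,a][\Delta,b]=[\rho,ab]$. Hence its total monoid is $M$, it is factorizable, and $\theta_{[\sigma,1]}=\sigma$. If $\sigma\subseteq\theta_{[\rho,a]}$, then $a\sigma\subseteq\rho$. So $\rho*_a\sigma=\rho$ and $[\rho,a][\sigma,1]=[\rho,a]$. This proves (K).

**The converse.** Let $S$ be factorizable and satisfy (K), and put $\Theta=\{\theta_e:e\in P\}$. For $e,g\in P$ and $x\in M$,
$$x\theta_e\subseteq\theta_g\iff\theta_e\subseteq\theta_{gx}\iff gxe=gx.$$
By (2), condition (1) therefore holds with $\theta_e*_a\theta_f=\theta_{e(a\cdot f)}$.

The map $[\theta_e,a]\mapsto ea$ is well defined by Lemma 1. It is injective and preserves $D$ because $D(ea)=e$. It is surjective by factorizability, and multiplicative because $(ea)(fb)=e(a\cdot f)ab$. ∎

**Comparison with Stokes's theorems.** Suppose $S$ has enough large idempotents. If $u$ is a retraction of $D(s)$, then $us$ is total and $s=D(s)us$. So $S$ is factorizable.

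If every projection is a retract, then (K) holds by Lemma 1. The map $[\theta_u,a]\mapsto(u,ua)$, for $u\in E$, identifies our completion with Stokes's.

If $S$ has a zero, (K) can fail only for $e=0$, so that $\theta_s=\nabla$ for some $s\ne0$. In that case $z=us$ is total and satisfies $za=z$ for all $a\in M$. By (4) and factorizability, $S\setminus\{0\}=\{t:zt=z\}$. This is a left restriction submonoid in which every projection is a retract, and $S$ is obtained from it by adjoining a zero.

The extension is strict. The monoid $PT_2\times PT_2$ is factorizable and satisfies (R), but its non-zero projection $(1,0)$ is not a retract.

## 4. Proof of Theorem B

We use the following form of the modular law.

**Lemma 2.** *Suppose $\gamma,\beta$ form a factor pair, and $\alpha\subseteq\gamma$ is a right congruence with $\alpha\circ\beta=\nabla$. Then $\alpha=\gamma$.*

*Proof.* Given $a\mathrel\gamma b$, choose $c$ with $a\mathrel\alpha c\mathrel\beta b$. Then $(c,b)\in\gamma\cap\beta$, so $c=b$. ∎

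Now let $S$ satisfy (G), (C) and (R).

**Lemma 3.** *$S$ is factorizable, and $\theta_{ef}=\theta_e\circ\theta_f$ for all $e,f\in P$. In particular, these right congruences permute.*

*Proof.* Factorizability is (G) with $s=t$. The inclusion $\theta_e\circ\theta_f\subseteq\theta_{ef}$ is clear. If $efa=efb$ with $a,b\in M$, apply (G) to $ea$ and $fb$. This gives $c\in M$ with $ea=ec$ and $fc=fb$. ∎

**Lemma 4.** *Let $d\in P$ with $I_d\ne\emptyset$.*

*(a) The projection $d$ is a retract.*

*(b) For every idempotent $u\in I_d$ there is $p\in M$ with $I_d=Eq(p,pu)$.*

*Proof.* By (C), choose $f\in P$ such that $\theta_d,\theta_f$ form a factor pair.

(a) Take $a\in I_d$, and choose $w\in M$ with $dw=d$ and $fw=fa$. Then $dwd=dw$ and $fwd=fw$, so $d,f\le w\cdot d$ by (3). Hence $\theta_{w\cdot d}\subseteq\theta_d\cap\theta_f=\Delta$. By Lemma 1, $w\cdot d=1$, that is, $wd=w$. So $w$ is a retraction of $d$.

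(b) Choose $p\in M$ with $dp=du$ and $fp=f$, and put $h=p\cdot d$. Since $dpd=dud=du=dp$, we have $d\le h$, so $\theta_h\subseteq\theta_d$. Also $fh=D(fpd)=fd$. By Lemma 3,
$$\theta_h\circ\theta_f=\theta_{hf}=\theta_{df}=\theta_d\circ\theta_f=\nabla.$$
Lemma 2 gives $\theta_h=\theta_d$, and so $p\cdot d=d$.

If $x\in I_d$, then $xp=xdp=xdu=xu$, so $xpu=xp$. Conversely, if $xpu=xp$, then $xp\in Mu\subseteq I_d$. By (3), $x\in I_{p\cdot d}=I_d$. ∎

### Every retraction is splitting

Let $u$ be a retraction of $e$. By (C), choose $f$ such that $\theta_u=\theta_e$ and $\beta=\theta_f$ form a factor pair.

Suppose $v$ is idempotent and $Mv=Eq(p,pu)$. By (3) and (4), $Mv=I_{p\cdot e}$. By Lemma 4(a), $p\cdot e$ has a retraction $w$, and then $Mv=Mw$. Therefore $\theta_v=\theta_w=\theta_{p\cdot e}$, which permutes with $\beta$ by Lemma 3.

### Every splitting idempotent is a retraction

Let $u$ be splitting, with right congruence $\beta$ as in the definition.

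By (C) with $e=1$, there is $z\in P$ with $\theta_z=\nabla$. By (R), write $z=c_1\cdots c_n$, where $c_i$ has a retraction $v_i$. Lemma 3 gives $\theta_{v_1}\circ\dots\circ\theta_{v_n}=\nabla$. Hence
$$\text{the pairs }(1,v_1),\dots,(1,v_n)\text{ generate the right congruence }\nabla.\tag{5}$$

Since $\theta_u\circ\beta=\nabla$, there are $p_i\in M$ with
$$up_i=uv_i,\qquad p_i\mathrel\beta1.$$
Define the projection
$$d=(p_1\cdot c_1)(p_2\cdot c_2)\cdots(p_n\cdot c_n).$$
We show that $u$ is a retraction of $d$.

For each $i$ we have $up_i=uv_i\in I_{c_i}$. So $u\in I_d$ by (3). Thus $ud=u$ and $\theta_d\subseteq\theta_u$.

By Lemma 4, $d$ has a retraction $v$, and $Mv=I_d=Eq(p,pu)$ for some $p$. By the definition of splitting, $\beta$ permutes with $\theta_v=\theta_d$. Therefore $\theta_d\circ\beta$ is a right congruence containing both $\theta_d$ and $\beta$.

Since $d\le p_i\cdot c_i$, we have $dp_ic_i=dp_i$, and so $dp_iv_i=dp_i$ by (4). Multiplying $p_i\mathrel\beta1$ on the right by $v_i$ gives $p_iv_i\mathrel\beta v_i$. Hence
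$$1\ \mathrel\beta\ p_i\ \mathrel{\theta_d}\ p_iv_i\ \mathrel\beta\ v_i .$$
By (5), $\theta_d\circ\beta=\nabla$. Lemma 2 now gives $\theta_d=\theta_u$. In particular $(1,u)\in\theta_d$, that is, $du=d$. This proves statement 1.

### Statements 2 and 3

Suppose $e=e_1\cdots e_n$, where $e_i$ has a retraction $u_i$. By Lemma 3, $\theta_e$ is generated by the pairs $(1,u_i)$. So (R) and statement 1 give
$$\{\theta_e:e\in P\}=\Theta(M).$$
By Lemmas 1 and 3, Theorem A applies. It gives an isomorphism $Rest(\Theta(M),M)\to S$ that is the identity on $M$. This proves statement 2.

The construction uses only the multiplication of $M$, so every isomorphism $S_1\to S'_1$ extends to an isomorphism $S\to S'$.

For uniqueness, observe that *any homomorphism $\phi$ from $S$ to a left restriction monoid is determined by its restriction to $M$.* A retract with retraction $u$ must go to the unique projection with retraction $u\phi$, and $S$ is generated by $M$ and the retracts.

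### The monoids that occur

The stated conditions on $\Theta(M)$ are necessary by what we have proved. Suppose that they hold, and form $Rest(\Theta(M),M)$. Since $\Theta(M)$ is closed under joins and its members permute, $\rho*_1\sigma=\rho\circ\sigma$.

For $[\rho,a]$ and $[\sigma,b]$, the premise of (G) therefore says that $a\mathrel\rho c\mathrel\sigma b$ for some $c$, which is its conclusion. Condition (C) follows from $\theta_{[\rho,1]}=\rho$. If $u$ is splitting, then $[\Delta,u]$ is a retraction of $[\theta_u,1]$, because $(1,u)\in\theta_u$ and $u\theta_u\subseteq\Delta$. These projections generate all the others, giving (R).

### All three hypotheses are needed

The monoid $PT_2$ satisfies (G), (C) and (R). Each of the following has the same total monoid $T_2$ but a different cardinality.

- The monoid $T_2$, with $D$ constantly $1$, satisfies (G) and (R).
- The monoid $T_2\cup\{\emptyset\}\subseteq PT_2$ satisfies (G) and (C).
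- Adjoin a new multiplicative zero $\zeta$ to $PT_2$, and put $D(\zeta)=\emptyset$. The four axioms are immediate. The projections and total elements are unchanged, so (C) and (R) hold.

This completes the proof of Theorem B. ∎

## 5. Conditionals and Boolean monoids

Say that $S$ *has conditionals* if $P$ is a Boolean algebra and, for each $e\in P$ with complement $\bar e$, the map
$$S\to eS\times\bar eS,\qquad s\mapsto(es,\bar es)$$
is bijective. Write $e[s,t]$ for the element sent to $(es,\bar et)$. This is the familiar if-then-else operation (compare [3, 5]). Both $PT_X$ and $Rel_X$ have conditionals, since left multiplication by a projection restricts the domain.

**Lemma 5.** *If $S$ has conditionals, then it satisfies (G) and (C), and $e\in P$ is a retract exactly when $I_e\neq\emptyset$. It satisfies (R) exactly when its least projection $0$ is a product of retracts.*

*Proof.* Suppose $e\le D(s)$ and $\bar e\le D(t)$. Then $r=e[s,t]$ is total, because $eD(r)=D(es)=e$ and likewise $\bar eD(r)=\bar e$. This gives (C), with $f=\bar e$.

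For (G), let $e=D(s)$ and $f=D(t)$, and suppose $et=fs$. The elements $b=f[t,1]$ and $a=e[s,b]$ are total, and $ea=s$. Moreover $e(fa)=fs=et$ and $\bar e(fa)=\bar efb=\bar et$. So $fa=t$.

If $a\in I_e$, then $w=e[1,a]$ satisfies $ew=e$, $ewe=ew$ and $\bar ewe=\bar ew$. Thus $we=w$, and $e$ is a retract. The converse is trivial.

It follows that every projection above a retract is a retract. If $0=e_1\cdots e_n$ with each $e_i$ a retract, then every $g\in P$ is the product of the retracts $g\vee e_i$. ∎

In particular, **Theorem B applies whenever $S$ has conditionals, enough large idempotents and more than two projections**, since $0=e\bar e$. This covers $Rel_X$ for $|X|\geq2$.

A left restriction monoid is *Boolean* [3, §3] if:

- $P$ is a Boolean algebra whose least element is a zero of $S$;
- any $s,t$ with $D(s)D(t)=0$ have a join in the order given by $s\le t\iff s=D(s)t$;
- $D$ and multiplication on either side preserve these joins.

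Such a monoid has conditionals, since $s=es\vee\bar es$ and we may take $e[s,t]=es\vee\bar et$.

For $a\in M$, the map $e\mapsto a\cdot e$ preserves $0$, $1$ and meets, and $(a\cdot e)\vee(a\cdot\bar e)=D(a)=1$. So it is a Boolean endomorphism. Hence $M$ acts on the space $\Omega$ of ultrafilters of $P$ by
$$\omega a=\{e\in P:a\cdot e\in\omega\}.$$
If $u$ is a retraction of $e$, then $u\cdot e=1$, so $e\in\omega u$ for every $\omega$. This is why enough large idempotents forces all orbits to be dense.

**Proof of Theorem C.**

*1 implies 2.* Given $\omega$, choose $a\in M$ with $\omega a\ne\omega$. Choose $f\in\omega$ with $\bar f\in\omega a$, and put $g=f(a\cdot\bar f)\in\omega$. Since $\bar f\le\bar g$, we have $g\le a\cdot\bar g$, that is, $ga\bar g=ga$. Hence $g[a,1]\in I_{\bar g}$, so $\bar g$ is a retract.

By compactness of $\Omega$, finitely many such $g$ have join $1$. Their complements are retracts with product $0$. Now apply Lemma 5.

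*2 implies 3.* Let $\phi:S\to S'$ be such a homomorphism. It sends retracts to retracts, so the zero of $S'$ is a product of retracts. By Lemma 5 and Theorem B, $\phi|_M$ extends to an isomorphism. By the uniqueness observation in Section 4, this isomorphism is $\phi$.

*3 implies 1.* Suppose $\omega$ is fixed. Let $\mathbf 2=\{0,1\}$, with $D$ the identity map. Define $\chi:S\to\mathbf 2$ by $s\chi=1$ exactly when $D(s)\in\omega$.

For $s=ea$ and $t=fb$, with $e,f\in P$ and $a,b\in M$, we have $D(st)=e(a\cdot f)$. Since $\omega a=\omega$, this lies in $\omega$ exactly when both $e$ and $f$ do. So $\chi$ is a zero-preserving homomorphism. The homomorphism $s\mapsto(s,s\chi)$ into the Boolean monoid $S\times\mathbf 2$ is bijective on total elements, but its image misses $(1,0)$.

The final assertion follows from Theorem B. ∎

### Two applications

An *ample category* is a topological category $\mathcal C$ whose object space is a compact Stone space and whose source map is a local homeomorphism. Let $\Gamma(\mathcal C)$ be the monoid of continuous global sections of the source map. Its product is $(ab)_x=a_xb_y$, where $y$ is the target of $a_x$.

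**Corollary 6.** *Let $\mathcal C$ and $\mathcal C'$ be ample categories in which every object has an arrow to a different object. Every monoid isomorphism $\Gamma(\mathcal C)\to\Gamma(\mathcal C')$ is induced by an isomorphism of topological categories.*

*Proof.* We use the duality of Cockett and Garner [6] (see also [3]). The continuous sections over clopen sets form a Boolean left restriction monoid. Its Stone space is the object space, and $\mathcal C$ is recovered as its category of germs.

The total monoid is $\Gamma(\mathcal C)$, and $a$ sends $x$ to the target of $a_x$. Every arrow lies on a section over a clopen set, which extends by identity arrows to a global section. So there is no fixed point, and Theorems B and C apply. ∎

For groupoids, the only hypothesis is that no orbit is a single point. Matui's isomorphism theorem [7] and its extensions [8] recover an ample groupoid from a smaller invariant, its topological full group, but they assume effectiveness and further dynamical conditions. Corollary 6 needs no effectiveness or minimality, and the arrow space need not be Hausdorff.

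**Corollary 7.** *Let $M$ be a monoid. Apart from the variety of $M$-sets, there is up to isomorphism at most one non-degenerate finitary variety that is a topos and whose free algebra on one generator has endomorphism monoid $M$.*

*Proof.* By Garner [3], such a variety is determined by a Boolean left restriction monoid with total monoid $M$, in which every non-zero projection $e$ satisfies $a\cdot e=1$ for some $a\in M$. If $|P|=2$, the variety is that of $M$-sets. Otherwise Lemma 5 and Theorem B apply. ∎

## 6. Proof of Theorem D

Let $M$ be the monoid of left total relations on a non-empty set $X$, and let $N=M^0$. Following [1], consider a set $F$ of idempotents of $N$ that contains $1$ and has no two $\mathcal L$-related members. It is *modal* if, for all $p\in N$ and $u\in F$,
$$\{a\in N:apu=ap\}=Nv\quad\text{for some }v\in F.$$
Stokes's set $E$ consists of $0$ and one idempotent transformation with each non-empty image. His question is whether every member of every modal set is $\mathcal L$-related to a member of $E$. For $|X|=1$ this is trivially true.

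For $A\subseteq X$, write $Ap$ for its image under $p$. Call the sets $\{x\}p$ the *rows* of $p$. For an idempotent $u\in M$ and any $p\in M$, put
$$L_u=\{A\ne\emptyset:Au=A\},\qquad L_{p,u}=\{A\neq\emptyset:Ap\in L_u\}.$$
Then $Mu$ consists of the relations with all rows in $L_u$, and $Eq(p,pu)$ consists of those with all rows in $L_{p,u}$. By considering relations with all rows equal, we see that, for idempotent $v\in M$,
$$Eq(p,pu)=Mv\iff L_{p,u}=L_v.\tag{6}$$

**The case $|X|\ge3$.** Let $u\ne0$ belong to a modal set, and put $Y=Xu$. Then $Y\in L_u$, and every member of $L_u$ is contained in $Y$.

Suppose some non-empty $A\subseteq Y$ is not in $L_u$. Choose distinct $x,y,z\in X$. Let $p$ have row $A$ at $x$ and row $Y$ everywhere else. Then $L_{p,u}$ consists of all non-empty subsets of $X$ except $\{x\}$. By modality and (6), it equals $L_v$ for some idempotent $v\in M$. Therefore
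$$\emptyset\ne\{x\}v\subseteq\{x,y\}v\cap\{x,z\}v=\{x,y\}\cap\{x,z\}=\{x\}.$$
This gives $\{x\}\in L_v$, a contradiction.

So $L_u$ consists of all non-empty subsets of $Y$. Hence $Mu=Mw$, where $w\in E$ has image $Y$, as required.

**The case $X=\{x,y\}$.** Each $L_{p,u}$ is closed under unions. There are six non-empty union-closed families of non-empty subsets of $X$. They are the families $L_v$ for the six idempotents whose rows at $x$ and $y$ are
$$(\{x\},\{x\}),\quad(\{y\},\{y\}),\quad(X,X),\quad(\{x\},X),\quad(X,\{y\}),\quad(\{x\},\{y\}).$$
Let $F$ consist of these and $0$. For non-zero $p$ and $u$ with $L_{p,u}\ne\emptyset$, the modal condition follows from (6). In all other cases the equalizing set is $N$ or $\{0\}$. So $F$ is modal. It has seven elements, whereas $E$ has four, so $E$ is not the largest possible. ∎

The second case corrects [1, Example 7.8], which states that $E$ is the largest possible when $|X|=2$. In the notation of that example, the equalizing set $\{a,\nabla,e,h\}$ is in fact the left ideal $Mh$.
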